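# Long-range scattering for □u = |v_t|^p, □v = |u_t|^q in three dimensions: non-radial data and the sharp radial threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study small real solutions of
$$\Box u=G(v):=|v_t|^p,\qquad \Box v=H(u):=|u_t|^q,\qquad x\in\mathbb R^3, \tag{1}$$
where $\Box=\partial_t^2-\Delta$. Throughout we assume that
$$1<p\le2,\qquad q(p-1)>2. \tag{2}$$

### Known results

For $q(p-1)\le2$, small solutions can blow up (Deng [5]). Under (2), Kubo, Kubota and Sunagawa [9] proved global existence for small **radial** data. They also showed that the energy of $u$ is generically unbounded, so there is no ordinary scattering.

Kubo and Kubota [8] constructed generalized wave operators and a long-range scattering operator for **radial** data, under the additional condition $(p-1)^2(q-1)>1$. For every $p<2$ this is strictly stronger than (2).

Kubo and Takaki [10] proved global existence without symmetry for $p=2$, $q>2$ (see the account in [4]). The recent existence theorems of Dai, Liu and Wang [3, 4] are radial. To my knowledge, for $p<2$ even global existence was open without symmetry.

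### What is new

1. In the whole range (2), and without symmetry, small solutions are global, have modified asymptotics, and are determined by their asymptotic data (Theorem 1).
2. Without symmetry, the generalized wave operators and the scattering operator exist on a full neighbourhood of $0$ in the range of [8]. They also exist for every $q$ in (2) when $p\ge7/4$ (Theorem 2).
3. For radial data, the condition of [8] can be weakened to $(p-1)^2(q-1)>2-p$ (Theorem 2). This threshold is sharp (Theorem 3).

### Spaces

Put $a=2-p$ if $p<2$, and $a=(q-2)/(2q)$ if $p=2$. Set
$$\eta=(q-1)(1-a)-1,\qquad \nu=\eta-a=q(1-a)-2>0 .$$
We work with regularity $s=\frac32+d$, where
$$0<d<\min\{\tfrac12,\ p-1,\ q-2\},\qquad \beta:=p-1-d\in(0,1). \tag{3}$$
Write $r=|x|$, $\langle t\rangle=1+|t|$, $\partial=(\partial_t,\nabla)$, $z[t]=(z(t),z_t(t))$, $\mathcal H=\dot H^1\times L^2$ and $\|z(t)\|_E=\|\partial z(t)\|_2$.

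Let $Z$ run over the vector fields $\partial_i$ $(i=1,2,3)$, $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and $S=t\partial_t+x\cdot\nabla$, and let $\Phi_h^Z$ be their flows. With $I=(-1,1)$, define
$$\mathcal DF(t,x)^2=\sum_Z\big\|h\mapsto F(\Phi^Z_h(t,x))\big\|_{H^s(I)}^2 .$$
The flows preserve $\{t=0\}$. The data space $Y$ consists of all $f=(f^0,f^1)\in\mathcal H$ with
$$\|f\|_Y=\|\mathcal D(f^1,\nabla f^0)\|_2<\infty.$$
It contains Schwartz data and all compactly supported data in $H^{s+1}\times H^s$.

For $t\ge0$ put $\Sigma_T=\{T\le\langle t\rangle\le2T\}\times\mathbb R^3$ and
$$\|F\|_{N^m}=\sup_{T\ge1}T^{-m-1/2}\|\mathcal DF\|_{L^2(\Sigma_T)},\qquad 
\|z\|_{X^m}=\sup_{t\ge0}\langle t\rangle^{-m}\|\mathcal D\partial z(t)\|_2+\|\Box z\|_{N^{m-1}},$$
where $z[\cdot]\in C([0,\infty);\mathcal H)$. Let $\mathcal S$ be the set of solutions of (1) on $t\ge0$ with $\|u\|_{X^a}+\|v\|_{X^0}\le\varepsilon_0$.

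### Profiles

Let $Kf$ be the free wave with data $f$. Let $LF$ and $RF$ be the Duhamel solutions of $\Box z=F$ with zero data at $t=0$ and at $t=\infty$, respectively. The iteration of [8] is
$$w_0=0,\qquad v_j=Kf+RH(w_j),\qquad w_{j+1}=Kg+LG(v_j). \tag{4}$$
We write $w_j=w_j[g,f]$.

Below, $\ell$ is a sufficiently large fixed integer and $0<\varepsilon_1\ll\varepsilon_0$ are sufficiently small, depending on $p,q,s$. Put $M(f)=w_\ell[0,f]$. We call $(f_1,f_2)$ the **asymptotic data** of $(u,v)$ if
$$\|(u-Kf_1-M(f_2))(t)\|_E+\|(v-Kf_2)(t)\|_E\to0\qquad(t\to\infty). \tag{5}$$
The long-range correction $M(f_2)$ is found by solving finitely many linear equations. Unlike the correction in [8], it does not depend on $f_1$.

### Results

**Theorem 1 (whole range, no symmetry).** Assume (2) and (3).

(i) Cauchy data of norm $\varepsilon\le\varepsilon_1$ in $Y\times Y$ give a unique solution in $\mathcal S$. It satisfies $\|u\|_{X^a}+\|v\|_{X^0}\lesssim\varepsilon$.

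(ii) Every $(u,v)\in\mathcal S$ has asymptotic data $(f_1,f_2)\in\mathcal H\times Y$. Different solutions have different asymptotic data.

(iii) If $\|g\|_Y+\|f\|_Y\le\varepsilon_1$, there is exactly one $(u,v)\in\mathcal S$ with
$$\lim_{t\to\infty}\|(v-Kf)(t)\|_E=0,\qquad \lim_{j,t\to\infty}\|(u-w_j[g,f])(t)\|_E=0 .$$
It satisfies $u[0]=g$.

Part (iii) is the construction of [8] with infinitely many iterations. It is harder to prescribe $f_1$ freely with a finite profile.

**Theorem 2 (wave operators and completeness).** Assume (2) and one of the following:

- **(A)** $(p-1)^2(q-1)>1$, which includes $p=2$;
- **(B)** $7/4\le p<2$;
- **(C)** $(p-1)^2(q-1)>2-p$, and all data are radial.

In (A) and (C), take any $s>3/2$ close enough to $3/2$. In (B), take $s=7/2-p$.

(i) Every pair $(f_1,f_2)$ of norm $\varepsilon\le\varepsilon_1$ in $Y\times Y$ is the asymptotic data of exactly one $(u,v)\in\mathcal S$, and
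$$\|u[0]-f_1\|_Y\lesssim\varepsilon^p,\qquad \|v[0]-f_2\|_Y\lesssim\varepsilon^q. \tag{6}$$
The same holds if $Kf_1+M(f_2)$ in (5) is replaced by the profile $w_\ell[f_1,f_2]$ of [8].

(ii) Conversely, a solution with Cauchy data of norm $\varepsilon\le\varepsilon_1$ has asymptotic data in $Y\times Y$, and (6) holds.

This defines the wave operator $W_+(f_1,f_2)=(u[0],v[0])$, and time reversal gives $W_-$. The scattering operator $W_+^{-1}W_-$ then maps a ball of $Y\times Y$ into $Y\times Y$. The inequality in (C) follows from (2) whenever $p\ge(5-\sqrt5)/2\approx1.382$.

**Theorem 3 (sharpness).** Assume (2) and $(p-1)^2(q-1)<2-p$, and let $s$ be close enough to $3/2$. Then there are arbitrarily small radial $f_2\in Y$ with the following property. The radial $f_1\in Y$ for which $(f_1,f_2)$ is the asymptotic data of a solution in $\mathcal S$ all lie in one closed affine hyperplane of the radial subspace of $Y$. In particular, $W_+$ is not defined on any neighbourhood of $0$, even for radial data.

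The proof of Theorem 3 uses only differences of solutions. It therefore applies to any radial correction depending on $f_2$ alone.

We do not decide the case $(p-1)^2(q-1)=2-p$, nor whether symmetry can be dropped in all of (C). The radial part of $Y$ and the weighted $C^2\times C^1$ classes of [8] are different spaces, and we do not claim that one contains the other.

### Method

The function $|x|^p$ is not $C^2$ for $p<2$, but it acts on $H^s$ for some $s>3/2$. We apply this fact along each flow, and $3/2+d$ vector fields turn out to suffice for sharp decay. To go past the range of [8], we show that the difference of two approximations of $v_t$ is especially small near the zeros of $v_t$, which is where $G$ is singular.

## 2. Composition estimates

In this section $\|\cdot\|$ is the $H^s(I)$ norm. That $|x|^p$ acts on Sobolev spaces beyond its Hölder regularity is known from work of Bourdaud and Meyer [1] and their successors; see [2]. The use of intervals of monotonicity comes from that literature. We prove the quantitative forms that we need.

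**Lemma 4.** Let $\phi\in C_c^\infty(\mathbb R)$ with $\phi(0)=0$. If $|f|\le\Lambda$ and $\Lambda\ge1$, then $\|\phi(f)\|\lesssim\Lambda^d\|f\|$.

*Proof.* Using an extension operator bounded on both $L^\infty$ and $H^s$, we may work on $\mathbb R$. Put $g=f'$ and $k=\phi'(f)$. The $H^1$ bound is clear. By the difference characterization of $\dot H^{s-1}$, applied to $kg$, it remains to bound
$$\int_{\mathbb R}\int_0^\infty g(x)^2|k(x+h)-k(x)|^2\frac{dh\,dx}{h^{2+2d}}\lesssim\sum_J|J|^{-2d}M_J^2(\operatorname{osc}_{J^*}k)^2. \tag{7}$$
Here $J$ runs over dyadic intervals, $J^*=J\cup(J+|J|)$ and $M_J=\sup_{J^*}|g|$.

Put $\omega_J=\operatorname{osc}_{J^*}g$. Then
$$\sum_J|J|^{-2d}\omega_J^2\lesssim\|g\|^2_{\dot H^{1/2+d}}. \tag{8}$$
Indeed, the piece $g_i$ of $g$ at frequency $2^i$ satisfies
$$\sum_{|J|=2^{-j}}(\operatorname{osc}_{J^*}g_i)^2\lesssim2^i\min(1,2^{i-j})\|g_i\|_2^2.$$
Since $0<d<1/2$, Young's inequality for sequences gives (8).

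Call $J$ *good* if $M_J>2\omega_J$, and *bad* otherwise. By (8), the bad intervals contribute $O(\|f\|^2)$ to (7).

If $J$ is good, then $|g|\ge M_J/2$ on $J^*$. So $f$ is monotone on $J^*$, and $M_J|J|\lesssim\Lambda$. Since $M_J$ increases with $J$, every good interval lies in a maximal good interval $J_0$.

Put $M=M_{J_0}$. By monotonicity of $f$, the variation of $k$ on $J_0^*$ is at most $\|\phi''\|_{L^1}$. Also $\operatorname{osc}_{J^*}k\lesssim\min(1,M|J|)$ for $J\subset J_0$. Hence all $J\subset J_0$ together contribute at most
$$CM^2\sum_{\delta\in2^{\mathbb Z}}\delta^{-2d}\min(1,M\delta)\lesssim M^{2+2d}\lesssim\Lambda^{2d}|J_0|^{-2d}M^2 .$$
The parent $J_1$ of $J_0$ is bad, so $M\le2\omega_{J_1}$. Summing over $J_0$ and using (8) finishes the proof. ∎

**Lemma 5.** Let $|f|,|g|\le M$ on $I$.

(a) If $N$ is smooth away from $0$ and positively homogeneous of degree $k>1+d$, then $\|N(f)\|\lesssim M^{k-1}\|f\|$.

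(b) $\big\||f|^q-|g|^q\big\|\lesssim M^{q-1}\|f-g\|+M^{q-2}\|f-g\|_\infty(\|f\|+\|g\|)$.

(c) If $|f-g|\le A|f|+BM$ on $I$, with $A,B>0$, then
$$\big\||f|^p-|g|^p\big\|\lesssim M^{p-1}\big\{\|f-g\|+(A+B^\beta)(\|f\|+\|g\|)\big\}.$$

*Proof.* By scaling we take $M=1$. For $|x|\le1$ write $N(x)=\sum_\lambda\lambda^{-k}\phi(\lambda x)$, where $\lambda=1,2,4,\dots$ and $\phi$ is smooth and supported in $\frac12\le|x|\le2$. Lemma 4 gives $\|\phi(\lambda f)\|\lesssim\lambda^{1+d}\|f\|$, which proves (a).

Put $b=f-g$ and $f_\tau=f-\tau b$. We have $|f|^q-|g|^q=qb\int_0^1|f_\tau|^{q-2}f_\tau\,d\tau$. So (b) follows from (a), the inequality $q-1>1+d$, and the product estimate $\|FF'\|\lesssim\|F\|_\infty\|F'\|+\|F\|\|F'\|_\infty$.

For (c), we may assume $A,B\le1/2$, by (a). Decompose $|x|^p$ as above. The terms with $\lambda\ge1/B$ contribute $O(B^\beta(\|f\|+\|g\|))$. For $\lambda<1/B$ write
$$\phi(\lambda f)-\phi(\lambda g)=\lambda\int_0^1\phi'(\lambda f_\tau)\,b\,d\tau .$$
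Where $\phi'(\lambda f_\tau)\ne0$ we have $|f|\le2/\lambda+|b|$, and hence $|b|\le\mu:=4A/\lambda+2B$. So we may replace $b$ by $\mu\psi(b/\mu)$, where $\psi\in C_c^\infty$ and $\psi(x)=x$ on $[-1,1]$.

Since $|b|/\mu\le\lambda$ on $I$, Lemma 4 gives $\|\mu\psi(b/\mu)\|\lesssim\lambda^d\|b\|$. The product estimate now yields
$$\lambda^{-p}\|\phi(\lambda f)-\phi(\lambda g)\|\lesssim\lambda^{-\beta}\big\{\|b\|+(A+B\lambda)(\|f\|+\|g\|)\big\}.$$
Sum over $\lambda<1/B$, using $0<\beta<1$. ∎

## 3. Linear and pointwise estimates

Composition with $\Phi_h^Z$ commutes with $\partial$, $\Box$, $K$, $L$ and $R$, up to invertible matrices that are smooth in $h$ and independent of $(t,x)$. These matrices are multipliers on $H^s(I)$. The energy inequality for $H^s(I)$-valued functions therefore gives
$$\|Kf\|_{X^0}\lesssim\|f\|_Y,\qquad \|LF\|_{X^{m_+}}\lesssim\|F\|_{N^{m-1}}\ \ (m\ne0),\qquad \|RF\|_{X^m}\lesssim\|F\|_{N^{m-1}}\ \ (m<0), \tag{9}$$
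where $m_+=\max(m,0)$. Also $\|z[0]\|_Y\le\|z\|_{X^m}$.

Recall the standard local energy estimate $\|\partial Kf\|_{L^2(\mathbb R\times\{r\le r_0\})}\lesssim r_0^{1/2}\|f\|_{\mathcal H}$ (see [6]). Applied in the same way, together with Duhamel's formula on $\Sigma_T$, it gives
$$\|\mathcal D\partial z\|^2_{L^2(\Sigma_T\cap\{r\le r_0\})}\lesssim\min(r_0,T)\,\|z\|_{X^0}^2. \tag{10}$$

By a **ray** we mean a curve $x=(t-\sigma)\omega$, $t\ge t_\sigma:=1+2|\sigma|$, with $\sigma\in\mathbb R$ and $\omega\in S^2$. On a ray, $r\sim t$. Put $\gamma_0=d$ in general, and $\gamma_0=1/2$ for radial functions.

**Lemma 6.** Let $\|z\|_{X^m}\le1$ and $F=\Box z$. Then
$$\langle t+r\rangle|z_t|\lesssim\langle t\rangle^m, \tag{11}$$
$$r\langle t-r\rangle^{1/2}|z_t|\lesssim t^m\qquad(t\ge1). \tag{12}$$
Along every ray, for $t_\sigma\le t_1\le t_2\le2t_1$,
$$\Big|\,[2rz_t]_{t_1}^{t_2}-\int_{t_1}^{t_2}rF\,dt\,\Big|\lesssim t_1^{m-\gamma_0}. \tag{13}$$
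If $z$ is radial, then also
$$|z_t|\lesssim t^{m-1}\big(\langle r\rangle^{-1/2}+\langle t-r\rangle^{-1/2}\big)\qquad(t\ge1). \tag{14}$$

*Proof.* We work where $\langle t\rangle\sim T$ and divide $z$ by $T^m$. For $\lambda=1,2,4,\dots$, the subscript $\lambda$ denotes projection onto spherical harmonics of degree $l$ with $\lambda\le l+1<2\lambda$. The subscript $\mu\in2^{\mathbb Z}$ denotes a radial Littlewood–Paley projection in $x$.

*Step 1: $L^2$ bounds.* For a unitary group $e^{ihA}$, the spectral theorem gives $\|e^{ihA}y\|_{H^s_h(I)}\sim\|\langle A\rangle^sy\|$. Apply this to translations and rotations, on $L^2$ and on $\mathcal H$. For $\lambda\ge2$ we have
$$\lambda^2\|y_\lambda\|^2\lesssim\sum\|\Omega_{ij}y_\lambda\|^2\le\sum\big\||\Omega_{ij}|^sy\big\|^{2/s}\|y_\lambda\|^{2-2/s}.$$
It follows that $\|\partial z\|_{H^s}\lesssim1$, $\|\partial z_\lambda\|_2\lesssim\lambda^{-s}$, and
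$$\|\partial z_{\lambda\mu}(t)\|_2+\int_{\langle t\rangle\sim T}\|F_{\lambda\mu}\|_2\,dt\lesssim\max(\lambda,\mu)^{-s}. \tag{15}$$
In particular, $\partial z$ is continuous.

For $t\ge1$ we claim that
$$\|\partial Sz(t)\|_{H^{s-1}}\lesssim1,\qquad \|\partial Sz_\lambda(t)\|_2+t\|F_\lambda(t)\|_2\lesssim\lambda^{1-s}. \tag{16}$$
Consider the function $(h,x)\mapsto y(e^ht,e^hx)$, with its norms averaged in mean square over $t\sim T$.

- For $y=\partial z$ or $y=TF$, it is bounded in $H^s_hL^2_x\cap L^2_hH^s_x\subset H^1_hH^{s-1}_x$.
- For $y=\partial z_\lambda$ or $y=TF_\lambda$, it is bounded in $H^s_hL^2_x$ and is $O(\lambda^{-s})$ in $L^2_hL^2_x$. So it is $O(\lambda^{1-s})$ in $H^1_hL^2_x\subset L^\infty_hL^2_x$.

This proves the bound for $F_\lambda$. Since $\partial_h$ acts as $S$, it also proves the other bounds in (16), and the same bounds for $TSF$ and $TSF_\lambda$, in mean square over $t\sim T$. The energy inequality for $\Box Sz=(S+2)F$ then gives (16) at each time.

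*Step 2: proof of (11).* If $y$ has angular degree $O(\lambda)$, then $|y(r\omega)|\lesssim\lambda\|y(r\cdot)\|_{L^2(S^2)}$. Integrating the radial derivative of $\|y(r\cdot)\|^2_{L^2(S^2)}$, with or without the weight $|t-r|$, from $r$ to $\infty$ gives
$$r^2|y|^2\lesssim\lambda^2\|y\|_2\|\nabla y\|_2,\qquad r|y|^2\lesssim\lambda^2\|y/r\|_2\|\nabla y\|_2, \tag{17}$$
$$r^2|t-r||y|^2\lesssim\lambda^2\|y\|_2\big(\|y\|_2+\|(t-r)y_r\|_2\big). \tag{18}$$
By (15) and (17),
$$r|\partial z|\lesssim\sum_{\lambda,\mu}\lambda\mu^{1/2}\max(\lambda,\mu)^{-s}\lesssim1.$$
Also $|\partial z|\lesssim1$, by Sobolev embedding.

Let $t\ge1$. Since $Sz/\langle r\rangle$ and $\nabla Sz$ lie in $L^2$, we have $Sz\in\dot H^1$. So (16) gives $|Sz|\lesssim1$. The identity $tz_t=Sz-rz_r$ now proves (11).

Moreover $\|y_\lambda/r\|_2\lesssim\lambda^{-1}\|\nabla y_\lambda\|_2$. So the second bound in (17), with (16), gives
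$$r^{1/2}(|z|+|Sz|)\lesssim\sum_\lambda\lambda^{1/2}\lambda^{1-s}\lesssim1. \tag{19}$$

*Step 3: proof of (12) and (14).* Following Klainerman and Sideris [7], we use the identity
$$(t^2-r^2)z_{rt}=tS(z_r)-rS(z_t)+rt\,\big(F+2r^{-1}z_r+r^{-2}\Delta_\omega z\big).$$
Applied to $z_\lambda$, with (16), it gives $\|(t-r)\partial_r\partial_tz_\lambda\|_2\lesssim\lambda^{1-s}$. By (18), $r|t-r|^{1/2}|\partial_tz_\lambda|\lesssim\lambda^{-d}$. Summing and using (11) proves (12).

For radial $z$ we also get $|(t-r)z_t|\lesssim r^{-1/2}\|\partial_r((t-r)z_t)\|_2\lesssim r^{-1/2}$. Use this and (11) for $r\le t/2$, and (12) for $r\ge t/2$. This proves (14).

*Step 4: proof of (13).* Integrating $(\partial_t+\partial_r)(\partial_t-\partial_r)(rz)=rF+r^{-1}\Delta_\omega z$ along the ray gives, for smooth $z$,
$$\mathcal E(z):=[r(z_t-z_r)]_{t_1}^{t_2}-\int_{t_1}^{t_2}rF\,dt=[z]_{t_1}^{t_2}+\int_{t_1}^{t_2}r^{-1}\Delta_\omega z\,dt .$$
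Estimating both expressions for $z_{\lambda\mu}$ by (15) and (17), we find
$$|\mathcal E(z_{\lambda\mu})|\lesssim\lambda\mu^{1/2}\min\Big(1,\frac{\lambda^2}{\mu T}\Big)\max(\lambda,\mu)^{-s}.$$
The sum over $\mu$ is $O(\min\{\lambda^{-d},\lambda^{1/2-d}T^{-1/2}\})$. Hence $|\mathcal E(z)|\lesssim T^{-d}$. For radial $z$, the angular term is absent, and (19) gives $|\mathcal E(z)|\lesssim T^{-1/2}$.

Finally, on the ray, $2rz_t-r(z_t-z_r)=Sz-(t-r)z_t=O(T^{-1/2})$ by (12) and (19). ∎

## 4. Proof of Theorem 1

Along a flow segment $|h|\le1$, both $\langle t\rangle$ and $\langle r\rangle$ change by bounded factors. So Lemma 5(a) and (11) bound $\mathcal DG(v)$ and $\mathcal DH(u)$ pointwise, and give
$$\|G(v)\|_{N^{a-1}}\lesssim\|v\|_{X^0}^p,\qquad \|H(u)\|_{N^{-1-\nu}}\lesssim\|u\|_{X^a}^q. \tag{20}$$
On balls of radius $O(\varepsilon)$ in $X^0$ and $X^a$, (11) also gives
$$|G(v)-G(\tilde v)|\lesssim\varepsilon^{p-1}\langle t\rangle^{a-1}|v_t-\tilde v_t|,\qquad |H(u)-H(\tilde u)|\lesssim\varepsilon^{q-1}\langle t\rangle^{-1-\eta}|u_t-\tilde u_t|. \tag{21}$$
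Put $|z|_m=\sup_t\langle t\rangle^{-m}\|z(t)\|_E$. By weak lower semicontinuity, closed balls of $X^m$ are complete for $|\cdot|_m$, and closed balls of $Y$ are complete in $\mathcal H$.

**Part (i).** Let $(\varphi_1,\varphi_2)$ be the Cauchy data. By (9) and (20), the map
$$(u,v)\mapsto(K\varphi_1+LG(v),\ K\varphi_2+LH(u))$$
preserves a ball of radius $C\varepsilon$ in $X^a\times X^0$. By (21) it is a contraction for $|u|_a+|v|_0$. The same estimate gives uniqueness in $\mathcal S$.

**The mixed problem.** Let $\|g\|_Y+\|f\|_Y\le\varepsilon\lesssim\varepsilon_0$, and put
$$\mathcal Tu=Kg+LG(v),\qquad v=Kf+RH(u).$$
This map preserves a ball of radius $C\varepsilon$ in $X^a$, and $w_j[g,f]=\mathcal T^j0$. For $0\le m\le a$, (21) gives $|v-\tilde v|_{m-\eta}\lesssim\varepsilon^{q-1}|u-\tilde u|_m$. Hence
$$\|(G(v)-G(\tilde v))(t)\|_2\lesssim\varepsilon\langle t\rangle^{m-\nu-1}|u-\tilde u|_m.$$
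For $m$ in the finite set $\{(a-j\nu/2)_+:j\ge0\}$ and small $\varepsilon_0$, we obtain
$$|\mathcal Tu-\mathcal T\tilde u|_{(m-\nu/2)_+}\le\tfrac14|u-\tilde u|_m,\qquad \|G(v)-G(\tilde v)\|_{L^1L^2}\le\tfrac14|u-\tilde u|_0. \tag{22}$$
So $\mathcal T$ has a unique fixed point. We call the resulting $(u,v)$ the **mixed solution** with data $(g,f)$.

Every $(u,v)\in\mathcal S$ is a mixed solution, with $g=u[0]$ and $f=(v-RH(u))[0]$. By (9) and (20),
$$\|v-Kf\|_{X^{-\nu}}\lesssim\|u\|_{X^a}^q. \tag{23}$$

**Part (ii).** Let $w_j=w_j[g',f]$, where $g'$ is also small. Then
$$u-w_{j+1}=K(g-g')+L(G(v)-G(v_j)). \tag{24}$$
By (22), the growth exponent of $u-w_j$ drops by $\nu/2$ at each step until it reaches $0$. So for large $\ell$ we have $G(v)-G(v_{\ell-1})\in L^1L^2$. Put
$$\Gamma=-R\big(G(v)-G(v_{\ell-1})\big)[0]\in\mathcal H .$$
Then
$$\|(u-w_\ell[g',f]-K(g-g'+\Gamma))(t)\|_E\to0. \tag{25}$$
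With $g'=0$, this and (23) give (5), where $f_1=g+\Gamma$ and $f_2=f$.

Now let $(\tilde u,\tilde v)$ be the mixed solution with data $(\tilde g,f)$. The same lowering of exponents shows that $|u-\tilde u|_0<\infty$. Then (22) gives $|u-\tilde u|_0\le\frac43\|g-\tilde g\|_{\mathcal H}$. So for fixed $g'$ and $f$,
$$\|\Gamma(g)-\Gamma(\tilde g)\|_{\mathcal H}\le\tfrac13\|g-\tilde g\|_{\mathcal H}. \tag{26}$$
Hence $g\mapsto g+\Gamma(g)$ is injective, which proves (ii).

This uniqueness argument uses only the energy and $L^\infty$ bounds, which are rotation invariant. So a solution in $\mathcal S$ with radial asymptotic data is radial.

**Part (iii).** By (22), the mixed solution satisfies $|u-w_j[g,f]|_0\lesssim4^{-j}$ for large $j$. Together with (23), this gives existence. Any two solutions as in (iii) have the same asymptotic data, so they coincide by (ii). ∎

## 5. Proof of Theorem 2

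We must bound $\Gamma$ in $Y$.

### Choice of parameters

In general put $\gamma=d$. In the radial case let $\gamma$ be any number in $(0,1)$. Choose $0<\rho<\min(a,\gamma_0)$, and put
$$\kappa=\min\{\gamma,\rho(q-1)\},\qquad \beta'=\min\{\beta,\tfrac12\}.$$
In each case of Theorem 2 we can arrange that
$$\beta\eta+\beta'\kappa>a. \tag{27}$$

*Case (A).* Here $(p-1)\eta>a$, so any small $d$ works. This covers $p=2$, so let $p<2$ in the other cases.

*Case (B).* Here $d=a\le1/4$, which satisfies (3) because $q-2>2a/(p-1)$. We have $\beta\ge1/2$. Since $q>2$, we can choose $\rho$ so that $\kappa=a$. Now (27) follows from $\eta>a$.

*Case (C).* If $p>3/2$, then $a<1/2$, and for small $d$ we can again arrange $\beta\ge1/2$ and $\kappa\ge a$. If $p\le3/2$, let $d\to0$, $\gamma\to1$ and $\rho\to1/2$. The left side of (27) tends to
$$\min\big\{(p-1)^2(q-1),\ (p-1)\eta+\tfrac12(1+\eta)\big\}>a .$$

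### The main estimate

**Proposition 7.** Assume (27). There is $c>0$ with the following property. Let $(u,v)$ be a mixed solution with data $(g,f)$ of size $O(\varepsilon)$. Let $0\le m\le a$, and suppose that $\|w\|_{X^a}+\|u-w\|_{X^m}\lesssim\varepsilon$. Put $\tilde v=Kf+RH(w)$. Then
$$\|G(v)-G(\tilde v)\|_{N^{m-2c-1}}\lesssim\varepsilon^p .$$

*Proof.* Put $F=H(u)-H(w)$ and $y=v-\tilde v=RF$. Lemma 5(b) and (11) give $\|F\|_{N^{m-\eta-1}}\lesssim\varepsilon^q$. Hence
$$\|y\|_{X^{m-\eta}}\lesssim\varepsilon^q. \tag{28}$$

*Step 1: $u_t$ is small on rays where $v_t$ is small.* Fix a ray, and write $U=ru_t$ and $V=rv_t$ on it. Sum (13) over dyadic time intervals, and use (12) at $t_\sigma$. This shows that $V(\infty)$ exists and that
$$|U(t)|\lesssim\varepsilon t^{a-\rho}+\varepsilon^{p-1}\int_{t_\sigma}^t\tau^{a-1}|V|\,d\tau,$$
$$|V(t)-V(\infty)|\lesssim\varepsilon t^{-\rho}+\varepsilon^{q-1}\int_t^\infty\tau^{-1-\eta}|U|\,d\tau .$$
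Let $\Theta>|V(\infty)|$ and $N=\sup_{t\ge t_\sigma}|V(t)|/(\Theta+\varepsilon t^{-\rho})$, which is finite. Since $\rho<a<\eta$, we get
$$|U(t)|\lesssim(1+N)t^a(\Theta+\varepsilon t^{-\rho}),$$
$$|V(t)-V(\infty)|\lesssim\varepsilon t^{-\rho}+\varepsilon^{q-1}(1+N)(\Theta+\varepsilon t^{-\rho}).$$
For small $\varepsilon$ the second bound gives $N\lesssim1$. Letting $\Theta\downarrow|V(\infty)|$, it then gives $|V(\infty)|\lesssim|V(t)|+\varepsilon t^{-\rho}$. Therefore
$$|U(\tau)|\lesssim\tau^a\big(|V(t)|+\varepsilon t^{-\rho}\big)\qquad(\tau\ge t\ge t_\sigma).$$
Using also (11) for $u-w$, we have at time $\tau\ge t$ on the ray
$$r|F|\lesssim\varepsilon\tau^m\Big[\tau^{a-1}\big(|V(t)|+\varepsilon t^{-\rho}+\varepsilon t^{m-a}\big)\Big]^{q-1}.$$
Put $\kappa_m=\min\{\kappa,(a-m)(q-1)\}$. Integration along the ray gives
$$\int_t^\infty r|F|\,d\tau\lesssim t^{m-\eta}\big(|V(t)|+\varepsilon t^{-\kappa_m}\big). \tag{29}$$

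*Step 2: a pointwise bound for $y_t$.* We claim that for $t\ge1$,
$$r|y_t|\lesssim t^{m-\eta}\big(r|v_t|+\varepsilon t^{-\kappa_m}\big). \tag{30}$$
First take the general case $\gamma=d$. If $t\le1+2|t-r|$, use (12) and (28). Otherwise the point lies on a ray. Sum (13) for $y$ from $t$ to infinity, where $ry_t\to0$, and use (29).

For the radial case, extend radial functions evenly in $r$, and put
$$Q_z(t,\sigma)=\tfrac12(\partial_t-\partial_r)(rz)\big|_{r=t-\sigma},\qquad\sigma\in\mathbb R.$$
Then
$$rz_t=Q_z(t,t-r)-Q_z(t,t+r),\qquad \partial_tQ_z(t,\sigma)=\tfrac12(t-\sigma)\,\Box z(t,|t-\sigma|). \tag{31}$$
In particular,
$$Q_{RF}(t,\sigma)=-\frac12\int_t^\infty(\tau-\sigma)F(\tau,|\tau-\sigma|)\,d\tau. \tag{32}$$
We have $|F|\lesssim(|u_t|+|w_t|)^{q-1}|u_t-w_t|$. Apply (14) to two of these $q$ factors and (11) to the remaining power $q-2$. This gives
$$r|F(\tau,r)|\lesssim\varepsilon\big(\tau^{m-\eta-2}+\tau^{m-\eta-1}\langle\tau-r\rangle^{-1}\big).$$
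Suppose that $1\le t\le1+2|\sigma|$. In (32), $\tau-r$ equals $2\tau-\sigma$ for $\tau\le\sigma$. For $\tau\ge\sigma$ it equals $\sigma$, and $\langle\sigma\rangle\gtrsim t$. Hence
$$|Q_y(t,\sigma)|\lesssim\varepsilon t^{m-\eta-1}\log(2t).$$
This bound always applies to $Q_y(t,t+r)$. It also applies to $Q_y(t,t-r)$ unless the point lies on a ray, in which case (29) applies. This proves (30) for every $\gamma<1$.

*Step 3: conclusion.* Put $\zeta=\min\{1,\langle t\rangle^{1-\kappa_m}/\langle r\rangle\}$. By (11), (28) and (30), for all $t\ge0$,
$$|y_t|\lesssim\langle t\rangle^{m-\eta}\big(|v_t|+\varepsilon\langle t\rangle^{-1}\zeta\big).$$
Apply Lemma 5(c) on each flow segment, with $M\sim\varepsilon/\langle t\rangle$, $A\sim\langle t\rangle^{m-\eta}$ and $B\sim A\zeta$. This gives
$$\mathcal D(G(v)-G(\tilde v))\lesssim\varepsilon^{p-1}\langle t\rangle^{a-1}\Big\{\mathcal Dy_t+\big(\langle t\rangle^{m-\eta}+\langle t\rangle^{\beta(m-\eta)}\zeta^\beta\big)(\mathcal Dv_t+\mathcal D\tilde v_t)\Big\}.$$
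Apply (10) on the region $r\le T^{1-\kappa_m}$ and on the dyadic annuli outside it. We obtain
$$T^{-1/2}\|\zeta^\beta(\mathcal Dv_t+\mathcal D\tilde v_t)\|_{L^2(\Sigma_T)}\lesssim\varepsilon T^{-\beta'\kappa_m}\log(2T).$$
Therefore
$$T^{-1/2}\|\mathcal D(G(v)-G(\tilde v))\|_{L^2(\Sigma_T)}\lesssim\varepsilon^pT^{m-1}\big(T^{-\nu}+T^{-c_*(m)}\log(2T)\big),$$
where $c_*(m)=m-a+\beta(\eta-m)+\beta'\kappa_m$.

The function $c_*$ is concave on $[0,a]$. We have $c_*(0)>0$ by (27), and $c_*(a)=\beta\nu\in(0,\nu)$. So any $c$ with $0<2c<\min\{c_*(0),c_*(a)\}$ works. ∎

### End of the proof

Let $g,g',f$ have size $O(\varepsilon)$. By (9), (24) and Proposition 7, induction gives
$$\|u-w_j[g',f]\|_{X^{(a-jc)_+}}\lesssim_j\varepsilon .$$
Take $\ell\ge1+a/c$. Proposition 7 with $m=0$, together with (9), then yields
$$\|\Gamma\|_Y\lesssim\varepsilon^p. \tag{33}$$
With $g'=0$ we have $f_1=u[0]+\Gamma$. So (23) and (33) prove part (ii).

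For part (i), fix $f=f_2$ and $g'\in\{0,f_1\}$. By (26) and (33), the map $g\mapsto f_1-\Gamma(g)$ preserves $\{\|g\|_Y\le2\varepsilon\}$ and is a contraction in $\mathcal H$. It also preserves radial symmetry. At its fixed point, (25) reads
$$\|(u-w_\ell[g',f_2]-K(f_1-g'))(t)\|_E\to0.$$
The choice $g'=0$ gives (5), and the choice $g'=f_1$ gives the profile of [8]. The bounds (6) follow from (23) and (33). Uniqueness follows from Theorem 1(ii). ∎

## 6. Proof of Theorem 3

We construct a solution for which $v_t$ vanishes on a light cone. Changing $f_1$ then creates a cusp in the radiation field of $u$, unless one linear condition holds.

Put $n=1+\eta=(p-1)(q-1)>1$. The hypothesis says that $\theta:=a-(p-1)n>0$. It implies $p<3/2$, $q>4$ and $q-2>n$.

Let $\nu'=\frac12\min(\nu,\theta)$. Choose $k>1$ with $k(1-\nu'/n)<1$, and put
$$\chi=k(1-\theta/n)=k(p-a/n)\in(0,1).$$
We assume $d<k-1$. Constants in this section may depend on the solutions.

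For radial $z$ we have $\|Q_z(t)\|_{H^s(\mathbb R)}\sim\|\partial z(t)\|_{H^s}$. So when this is finite, $Q_z(t)$ is Lipschitz and vanishes at infinity. Also, $Q_{Kh}$ is independent of $t$, and $h\mapsto Q_{Kh}$ is an isomorphism from the radial part of $\mathcal H$ onto $L^2(\mathbb R)$.

We use the coordinate $\xi=t+1-r\in[0,1/2]$.

**Step 1: a reference solution.** Let $(u,v)$ have the Cauchy data
$$u[0]=0,\qquad v[0]=\big(0,\ 2\delta\,r^{-1}(1-r)_+^k\,\psi(r)\big).$$
Here $\delta>0$ is small, and $\psi$ is smooth, vanishes near $0$, and equals $1$ for $r\ge1/2$. These data lie in $Y$, because $s<k+1/2$. Let $(f_1^*,f_2)$ be the asymptotic data, so that $\|f_2\|_Y\lesssim\delta$. Put $U=ru_t$ and $V=rv_t$.

Let $U^*(t)$ and $V^*(t)$ be the suprema of $|U|$ and $|V|$ over $r\ge t+1-\xi$. By (11) and (31),
$$U^*(t)\lesssim\delta^{p-1}\int_0^t\langle\tau\rangle^{a-1}V^*d\tau,\qquad V^*(t)\lesssim\xi^k+\delta^{q-1}\int_0^t\langle\tau\rangle^{-1-\eta}U^*d\tau .$$
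Hence $V^*\lesssim\xi^k$ and $U^*\lesssim\langle t\rangle^a\xi^k$. Inserting this in (31) once more, we get for $t\ge1$
$$V(t,\xi)=\delta\xi^k+O(\xi^{kq}),\qquad |U(t,\xi)|\lesssim t^a\xi^k. \tag{34}$$

Let $V_\infty(\sigma)$ be the limit of $V$ along $t-r=\sigma$. By (13), $t^{-a}U\to|V_\infty(\sigma)|^p/(2a)$ along the same ray. The function $W=|V_\infty|^{p(q-1)}$ vanishes for $\sigma\le-1$. It is nonzero by (34), and it lies in $L^1\cap L^2$ by (12).

**Step 2: other solutions with the same $f_2$.** Let $(\tilde u,\tilde v)\in\mathcal S$ have radial asymptotic data $(f_1,f_2)$. This solution is radial, by Section 4. Put
$$U_1=r(\tilde u-u)_t,\qquad V_1=r(\tilde v-v)_t,\qquad F=H(\tilde u)-H(u).$$
Then $\tilde v-v=RF\in X^{-\nu}$. By (21), (31) and (32),
$$\|U_1(t)\|_\infty\lesssim1+\int_0^t\langle\tau\rangle^{a-1}\|V_1\|_\infty d\tau,\qquad \|V_1(t)\|_\infty\lesssim\int_t^\infty\langle\tau\rangle^{-1-\eta}\|U_1\|_\infty d\tau .$$
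Start from $|U_1|\lesssim\langle t\rangle^a$ and lower the exponent as in (22). This gives $|U_1|\lesssim1$ and $|V_1|\lesssim\langle t\rangle^{-\eta}$. Hence $Q_{\tilde u-u}(t)$ converges uniformly to
$$D=Q_{K(f_1-f_1^*)},$$
which is therefore continuous and vanishes at infinity.

We claim that for $t\ge1$,
$$V_1(t,\xi)=B(t,\xi)\,t^{-n}+O\big(t^{-\eta}\xi^{k(q-1)}\big), \tag{35}$$
where $B$ is bounded and, as $t\to\infty$ and $\xi\to0$,
$$B(t,\xi)\to b:=-\frac q4(2a)^{1-q}\int_{\mathbb R}WD\,d\sigma .$$

Write $V_1=Q_{RF}(t,t-r)-Q_{RF}(t,t+r)$. By (32) and (34), the first term is bounded by
$$C\int_t^\infty\tau^{1-q}(1+\tau^a\xi^k)^{q-1}d\tau\lesssim t^{2-q}+t^{-\eta}\xi^{k(q-1)},$$
and $t^{2-q}=o(t^{-n})$.

The second term is an integral over the path $r'=|\tau-t-r|$, $\tau\ge t$. Put $\sigma'=\tau-r'$. By (14),
$$r'|F|\lesssim\tau^{-n}\big(\langle r'\rangle^{-(q-1)/2}+\langle\sigma'\rangle^{-(q-1)/2}\big)|U_1| .$$
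Since $q>3$, the integral is $O(t^{-n})$. To find its limit, fix a large $A$ and split the path into three parts.

- The part where $r'\ge A$ and $|\sigma'|\ge A$ contributes $O\big(t^{-n}(A^{(3-q)/2}+t^{(3-q)/2})\big)$.
- The part where $r'\le A$ contributes $o(t^{-n})$. Indeed, $U_1\to0$ there by (31), because $D$ vanishes at infinity.
- The part where $|\sigma'|\le A$ is incoming, and $d\tau=d\sigma'/2$ on it. For fixed $\sigma'$,
$$t^nr'F=t^n(r')^{1-q}\big(|U+U_1|^q-|U|^q\big)\to q(2a)^{1-q}W(\sigma')D(\sigma').$$

Dominated convergence, followed by $A\to\infty$, proves the claim.

**Step 3: the cusp.** Put $\tilde V=V+V_1$, and note that $V(t,0)=0$. Integrate (31) from $t=1$ along the lines with parameters $\xi$ and $0$, and subtract. The function $Q_{\tilde u-u}(1)$ is Lipschitz, and $(t+1-\xi)^{1-p}=(t+1)^{a-1}+O(\xi t^{-p})$. Hence
$$2\big(D(\xi-1)-D(-1)\big)=\int_1^\infty(t+1)^{a-1}\Psi(t,\xi)\,dt+O(\xi),$$
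where
$$\Psi(t,\xi)=|\tilde V(t,\xi)|^p-|V(t,\xi)|^p-|\tilde V(t,0)|^p .$$

Let $T=\xi^{-k/n}$. For $t\ge T$, (34) and (35) give
$$|\Psi|\lesssim\xi^{k(p-1)}\big(t^{-n}+t^{-\eta}\xi^{k(q-1)}\big).$$
Since $\eta>a$, the second term contributes $O(\xi)$ to the integral.

For $1\le t\le T$ we have $|\tilde V|\lesssim t^{-n}$. Since $\tilde v-v\in X^{-\nu}$, we also have $|V_1(t,\xi)-V_1(t,0)|\lesssim\xi t^{-\nu}$. Hence
$$|\Psi|\lesssim t^{-n(p-1)}\big(\xi^k+\xi t^{-\nu}\big).$$
Here the second term contributes $O(\xi T^{\theta-\nu'})$. This is $o(\xi^\chi)$, because $k(1-\nu'/n)<1$.

Now substitute $t=T\tau$ and divide by $T^a\xi^{kp}=\xi^\chi$. Apart from the two negligible terms, the integrand is dominated by
$$C\tau^{a-1}\min\{\tau^{-n},\tau^{-n(p-1)}\}.$$
This is integrable on $(0,\infty)$, since $n(p-1)<a<n$. By (34), (35) and dominated convergence, as $\xi\downarrow0$,
$$D(\xi-1)-D(-1)=\tfrac12\big(\mathcal C(b)+o(1)\big)\,\xi^\chi, \tag{36}$$
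where
$$\mathcal C(b)=\int_0^\infty\tau^{a-1}\big(|\delta+b\tau^{-n}|^p-\delta^p-|b\tau^{-n}|^p\big)\,d\tau .$$
By strict convexity, $x\mapsto|\delta+x|^p-|x|^p$ is strictly increasing. So $\mathcal C$ is strictly increasing.

**Step 4: conclusion.** Suppose that $(f_1,f_2)$ and $(f_1',f_2)$ are both asymptotic data of solutions in $\mathcal S$, with $f_1,f_1'\in Y$ radial. Then $D-D'=Q_{K(f_1-f_1')}$ is Lipschitz. Since $\chi<1$, (36) forces $\mathcal C(b)=\mathcal C(b')$, and so $b=b'$. That is,
$$\int_{\mathbb R}W\,Q_{K(f_1-f_1')}\,d\sigma=0 .$$
The functional $h\mapsto\int W\,Q_{Kh}\,d\sigma$ is continuous and nonzero on the radial part of $\mathcal H$. It is therefore continuous and nonzero on the radial part of $Y$, which is dense there. This proves Theorem 3. ∎
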